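\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,latexsym}
\newcommand{\TA}{{\cal T}}
\newcommand{\inst}{{\cal I}}
\newcommand{\relvars}{{\it Relvars}}
\newcommand{\decl}{{\it decl}}
\newcommand{\constraint}{{\it constraint}}
\newcommand{\outvars}{{\it Outvars}}
\newcommand{\outatt}{{\it outatt}}
\newcommand{\Imp}{{\it Imp}}
\newcommand{\true}{{\bf true}}
\newcommand{\false}{{\bf false}}
\newcommand{\qed}{\hspace*{1em}\hfill$\Box$\par\medskip}
\newtheorem{theor}{Theorem}
\newtheorem{defin}{Definition}
\newtheorem{corol}{Corollary}
\newtheorem{lemma}{Lemma}

\title{Output-sensitive type inference \\ for the relational algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Van den Bussche and Waller showed that every relational algebra expression has
a principal type formula. They bounded the time to compute one by
$2^{2^{O(n)}}$ and asked for an improvement. We compute a principal type
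formula with the least possible number $N$ of type variables in deterministic
time $N\cdot n^{O(1)}+2^{o(n)}$. The first term is needed to write the answer.
The second cannot be made polynomial unless ${\rm P}={\rm NP}$, and cannot be
lowered to $2^{n^{1-\varepsilon}}$ unless the same is possible for
satisfiability. It can be replaced by $2^pn^{O(1)}$ for expressions with $p$
cartesian products, and by $3^{k/3}n^{O(1)}$ if $k$ relation variables occur
below products. The main tool is an algorithm that lists all solutions of a
sparse Boolean constraint system in polynomial time per solution, after
subexponential preprocessing.
\end{abstract}

\section{Introduction}

A relational algebra expression can be written without a database schema in
mind, but it then imposes conditions on the schema. In
$$ \widehat\pi_A(r\times s)\cup u, $$
where $\widehat\pi_A$ removes attribute $A$, the relations $r$ and $s$ may have
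no attribute in common, one of them must have $A$, and $u$ must have exactly
their remaining attributes. The main theorem of Van den Bussche and Waller
\cite{vw} says that such conditions can always be brought into a solved form,
the {\em principal type formula\/} of the expression. This formula names the
regions of a Venn diagram of the input types by {\em type variables}, and
governs the explicitly mentioned attributes by Boolean formulas. Their
algorithm comes with the time bound $2^{2^{O(n)}}$ for expressions of size $n$,
and they leave open whether this can be improved.

How fast, then, can principal types be computed? Some expressions need
exponentially many type variables and others very few. The natural yardstick is
therefore the least number $N$ of type variables in any principal type formula
for the given expression.

In this paper we compute a formula with exactly $N$ type variables in time
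$$ N\cdot n^{O(1)}+2^{o(n)}. $$
So type inference is linear in the size of the best possible answer, up to a
polynomial factor in $n$ and an additive subexponential term. We give two more
bounds on the additive term, which are better when there are few cartesian
products. We also show that what is paid beyond the output is the cost of
satisfiability testing, by reductions in both directions.

The closest later work is that of Vansummeren \cite{vansummeren}. He proved
that deciding whether an expression is typable at all is NP-complete, and that
in the present type system it is in P when there are no products. Our
translation of typing rules into Boolean constraints is in the spirit of his
connection with constraint satisfaction. Van den Bussche and Vansummeren
\cite{nnrc} treat the named nested relational calculus, and Nagy \cite{nagy}
treats user-defined relational operators. Both describe typings by constraints
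rather than by the solved form studied here. We know of no earlier algorithm for
minimum type formulas, and of no output-sensitive bound.

Our additive term builds on the subexponential algorithms for counting the
models of a 3-CNF formula that were announced in October 2026
\cite{openai,anthropic}. Used as a black box, once for each step of a search
tree, they would give the {\em product\/} $(N+1)\cdot2^{o(n)}$. Most of our work
goes into turning this product into a sum (Theorem~\ref{thlist}). For this we
need the algebraic identity behind subexponential counting, which we take in the
determinantal form given by Uezato and Sonoda \cite{us}. That identity is not
ours, but we include a proof of the version we use, so our results do not depend
on these recent manuscripts. We combine it with rectangular matrix
multiplication, used for batch evaluation as by Williams \cite{williams}, and
with a variant of the linear-size hash functions of Ishai et al.\
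\cite{ikos,di}.

None of our lower bounds assumes the Exponential Time Hypothesis or its strong
form. One of them adapts the equivalence, due to Lampis \cite{lampis}, between
circuit satisfiability and satisfiability with a Horn backdoor.

\section{Preliminaries}

\subsection{Types and expressions}

We use the language and type system of \cite{vw}. There are infinitely many
{\em relation variables\/} $r,s,u,\ldots$ and {\em attributes\/} $A,B,\ldots$.
A {\em type\/} is a finite set of attributes. Expressions are generated by
$$ e ::= r \mid e\cup e \mid e-e \mid e\Join e \mid e\times e \mid
\sigma_{\theta(A_1,\ldots,A_j)}(e) \mid \pi_{A_1,\ldots,A_j}(e) \mid
\rho_{A/B}(e) \mid \widehat\pi_A(e). $$
We write $\relvars(e)$ for the set of relation variables in $e$, and use four
parameters:
\begin{itemize}
\item $n$, the number of nodes of the syntax tree plus the number of
occurrences of attributes;
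\item $m$, the number of relation variables;
\item $p$, the number of occurrences of $\times$;
\item $k\le m$, the number of relation variables with an occurrence below some
$\times$.
\end{itemize}

\subsection{Well-typed expressions}

A {\em type assignment\/} $\TA$ gives a type to each member of $\relvars(e)$.
The judgment $\TA\vdash e:\tau$ is defined inductively. A variable $r$ has type
$\TA(r)$. If $e_1$ and $e_2$ have types $\tau_1$ and $\tau_2$, then a compound
expression has the type listed below if the requirement holds, and has no type
otherwise.
$$ \begin{array}{lll}
\mbox{expression} & \mbox{requirement} & \mbox{type} \\ \hline
e_1\cup e_2,\ e_1-e_2 & \tau_1=\tau_2 & \tau_1 \\
e_1\Join e_2 & & \tau_1\cup\tau_2 \\
e_1\times e_2 & \tau_1\cap\tau_2=\varnothing & \tau_1\cup\tau_2 \\
\sigma_{\theta(A_1,\ldots,A_j)}(e_1) & A_1,\ldots,A_j\in\tau_1 & \tau_1 \\
\pi_{A_1,\ldots,A_j}(e_1) & A_1,\ldots,A_j\in\tau_1 & \{A_1,\ldots,A_j\} \\
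\rho_{A/B}(e_1) & A\in\tau_1,\ B\notin\tau_1 & (\tau_1-\{A\})\cup\{B\} \\
\widehat\pi_A(e_1) & A\in\tau_1 & \tau_1-\{A\}
\end{array} $$
An expression is {\em typable\/} if it has a type under some type assignment.

\subsection{Conventions}

Algorithms are deterministic and run on a random access machine with logarithmic
cost. Logarithms are binary. A truth assignment is identified with the set of
variables it makes true. We write $[P]$ for 1 if $P$ holds and for 0 otherwise.
For large $n$ we put
$$ \eta(n) := \frac{n\,(\log\log n)^{3/2}}{\sqrt{\log n}} = o(n). $$
Inputs of bounded size are handled by exhaustive search.

\section{Examples of type formulas} \label{secexamples}

The expression $e=\widehat\pi_A(r\times s)\cup u$ has the principal type formula
$$ \begin{array}{lcl}
r:a_1,\quad s:a_2,\quad u:a_1a_2 & \mapsto & e:a_1a_2 \\
A:(r\lor s)\land\neg(r\land s)\land\neg u && A:\false.
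\end{array} $$
Here $a_1$ and $a_2$ stand for arbitrary disjoint types without $A$, and
juxtaposition is union. The second line says which inputs may contain $A$, and
that the output never does.

The join $r_1\Join\cdots\Join r_m$ puts no restriction on its inputs. It needs a
type variable for each of the $2^m-1$ regions of the Venn diagram. On the other
hand,
$$ (r_1\Join\cdots\Join r_m)\cup(r_1\times\cdots\times r_m) $$
needs only $m$ type variables, since its inputs must be pairwise disjoint. An
algorithm that computes a type formula for every subexpression, as the one in
\cite{vw} does, takes exponential time on this example although the answer is
small.

\section{Minimum type formulas --- Formal definitions}

\subsection{Type formulas and their semantics}

As in \cite{vw}, a {\em type formula\/} for $e$ consists of:
\begin{enumerate}
\item a finite set of {\em type variables}, with a subset $\decl(r)$ for each
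$r\in\relvars(e)$ and a subset $\outvars$, all listed explicitly;
\item a finite set of {\em special attributes\/} that includes the attributes
in $e$, with two Boolean formulas $\constraint(A)$ and $\outatt(A)$ over
$\relvars(e)$ for each special $A$.
\end{enumerate}
An {\em instantiation\/} $\inst$ maps the type variables to pairwise disjoint
types that contain no special attribute, and maps each special $A$ to a model
$\inst(A)\subseteq\relvars(e)$ of $\constraint(A)$. Its {\em image\/} $\TA$ and
its {\em output type\/} $\tau$ are given by
\begin{align*}
\TA(r) &= \bigcup_{a\in\decl(r)}\inst(a)\ \cup\
  \{A\mbox{ special}\mid r\in\inst(A)\}, \\
\tau &= \bigcup_{a\in\outvars}\inst(a)\ \cup\
  \{A\mbox{ special}\mid \inst(A)\models\outatt(A)\}.
\end{align*}

\begin{defin} \rm
A type formula is {\em principal\/} for $e$ if the pairs $(\TA,\tau)$ obtained
from its instantiations are exactly those with $\TA\vdash e:\tau$. We write
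$N(e)$ for the least number of type variables in a principal type formula for
$e$, and call a principal formula {\em minimum\/} if it has that many.
\end{defin}

\subsection{The main result}

\begin{theor}[Output-sensitive type inference] \label{thmain}
A minimum principal type formula for an expression $e$ can be computed in time
$$ \Bigl(N(e)+\min\bigl\{2^{O(\eta(n))},\ 3^{k/3},\ 2^p\bigr\}\Bigr)
\cdot n^{O(1)}. $$
Its Boolean formulas have total size polynomial in $n$.
\end{theor}

We will see that $N(e)\le2^m-1$, with equality for $r_1\Join\cdots\Join r_m$.
The worst-case time of type inference is therefore $2^m$ up to a polynomial
factor in $n$, which answers the question in \cite{vw}. The theorem is proved in
Sections \ref{secsolving} and~\ref{secalgo}. Section~\ref{seclower} shows how
far its second term can be improved.

\section{Solving systems of Boolean constraints} \label{secsolving}

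We will obtain the type variables as the solutions of a Boolean constraint
system. This section is about listing such solutions, and does not mention
types.

A basic method is {\em self-reduction}: fix the variables one at a time, and
abandon a branch as soon as a satisfiability test fails. With $v$ variables this
takes one initial test and at most $2v$ tests per solution.

\subsection{Dual-Horn formulas and conflicts}

A CNF formula is {\em dual-Horn\/} if each clause has at most one negative
literal. Such formulas can be tested for satisfiability in polynomial time, and
the class is closed under adding unit clauses. Self-reduction therefore lists
their models with polynomial delay \cite{ch}.

A {\em conflict\/} is a clause $\neg x\lor\neg x'$ with $x\ne x'$. The models of
a set of conflicts are the independent sets of a graph. The next lemma is a
partition version of the Moon--Moser bound \cite{mm}, proved by the usual
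minimum-degree argument (see \cite{wood}).

\begin{lemma} \label{lemmm}
A set of conflicts on $k$ variables is equivalent to a disjunction of at most
$3^{k/3}$ mutually exclusive conjunctions of literals. These can be listed in
time $3^{k/3}k^{O(1)}$. There is also a polynomial-time map from the natural
numbers to these conjunctions, under which each is the image of a number below
$\lfloor3^{k/3}\rfloor$.
\end{lemma}
{\bf Proof.} We build a tree by branching on the graph of conflicts until no
vertex is left. Take a vertex $x$ of minimum degree in the current graph, with
neighbors $x_1,\ldots,x_{b-1}$. There are $b$ branches. In branch $0$ we set all
$x_i$ to false and leave $x$ unassigned. In branch $i\ge1$ we set $x_i$ to true,
and we set its neighbors and $x_1,\ldots,x_{i-1}$ to false. We then delete the
assigned vertices, and in branch $0$ also $x$.

The branches partition the independent sets, and all deleted neighbors of a
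remaining vertex are false. So the conjunctions at the leaves are mutually
exclusive, and their disjunction is equivalent to the conflicts.

Each of the $b$ branches deletes at least $b$ vertices, and $b\le3^{b/3}$ for
every positive integer $b$. Hence the product of the numbers $b$ along any path
is at most $3^{k/3}$. Given a number $z$, descend from the root by taking branch
$z\bmod b$ and replacing $z$ by $\lfloor z/b\rfloor$. Every leaf is reached by
some $z$ smaller than the product along its path. This gives the map, and with
it the bound on the number of leaves. A depth-first traversal lists them. \qed

\subsection{A determinantal identity}

A {\em constraint\/} is a tuple of Boolean variables together with a truth
table; its {\em arity\/} is the length of the tuple. A {\em system\/} is a finite
set of constraints, and its {\em weight\/} is the sum of their arities. A {\em
solution\/} is an assignment to the occurring variables that satisfies all
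constraints. The rest of this section proves:

\begin{theor} \label{thlist}
The $N$ solutions of a system of weight $W$, with constraints of arity at most
three, can be listed in time $(N+2^{O(\eta(W))})\,W^{O(1)}$.
\end{theor}

We start from the following lemma, which is a form of the degree bound in
\cite[Section~8]{us}. Let $d\ge2$ and $Q=\{0,1\}^d$. For $\alpha,\beta\in Q$, let
$\bar\alpha$ be the complement of $\alpha$, and let $|\alpha\oplus\beta|$ be the
Hamming distance.

\begin{lemma} \label{lemcube}
There are rational $Q\times Q$ matrices $B_0,\ldots,B_d$, computable in time
$2^{O(d)}$ and with no prime larger than $d$ in their denominators, such that:
\begin{enumerate}
\item $\sum_jB_j[\alpha,\beta]=[\beta=\bar\alpha]$;
\item $B_j[\alpha,\beta]=0$ if $|\alpha\oplus\beta|>j$;
\item for all $x,x'\in\{0,1\}^Q$, the determinant of the matrix with entries
$[x_\alpha=x'_\beta]\sum_jt^jB_j[\alpha,\beta]$ has degree at most
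$2^{d+1}\sqrt d$ in $t$.
\end{enumerate}
\end{lemma}
{\bf Proof.} Let $X_s$ be the permutation matrix that flips coordinate $s$, and
let $H=\sum_s(I-X_s)/2$. The vectors
$\chi_Z(\alpha)=(-1)^{\sum_{s\in Z}\alpha_s}$, for $Z\subseteq\{1,\ldots,d\}$,
form a basis. On $\chi_Z$, the matrix $H$ has eigenvalue $|Z|$, and the
complementation matrix $X_1\cdots X_d$ has eigenvalue $(-1)^{|Z|}$.

Order the numbers $0,\ldots,d$ as $\lambda_0,\ldots,\lambda_d$ by nondecreasing
distance from $d/2$. Newton interpolation gives rationals $c_j$ with
$(-1)^i=\sum_{j=0}^dc_j\prod_{l<j}(i-\lambda_l)$ for $i=0,\ldots,d$. Their
denominators divide products of differences of the $\lambda_l$. Put
$$ B_j:=c_j\prod_{l<j}(H-\lambda_lI). $$
Property~1 follows by comparing eigenvalues. Property~2 holds because $H$ is
zero at distances greater than one.

For property~3, note that $B_j$ is symmetric, so its rows lie in the span $U_j$
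of the $\chi_Z$ with $|Z|\in\{\lambda_j,\ldots,\lambda_d\}$. Let $U'_j$ be
spanned by the vectors obtained from those in $U_j$ by zeroing either all
coordinates $\beta$ with $x'_\beta=0$ or all those with $x'_\beta=1$. Then
$U'_0\supseteq U'_1\supseteq\cdots$ and $\dim U'_j\le2\dim U_j$. The coefficient
of $t^j$ in any row of our matrix lies in $U'_j$.

Expand the determinant by multilinearity, choosing a power $t^{j_\alpha}$ in
each row $\alpha$. A nonzero term has independent rows, so at most $\dim U'_j$
rows have $j_\alpha\ge j$. Its degree is therefore
$$ \sum_\alpha j_\alpha\le2\sum_{j\ge1}\dim U_j
\le2\sum_Z\bigl|\,2|Z|-d\,\bigr|\le2^{d+1}\sqrt d. $$
The second inequality holds because $|Z|=\lambda_i$ implies
$i\le|2\lambda_i-d|$. The third is Cauchy--Schwarz, since $(2|Z|-d)^2$ has mean
$d$. \qed

\subsection{Counting with open variables}

We use one outside algorithm. Coppersmith \cite{coppersmith} showed that an
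$S\times S^{0.1}$ matrix and an $S^{0.1}\times S$ matrix can be multiplied with
$S^2(\log S)^{O(1)}$ arithmetic operations. Over the field with $q$ elements,
for an odd prime $q$, the algorithm takes time $S^2(\log S+\log q)^{O(1)}$; see
\cite{williams} for its implementation.

\begin{lemma} \label{lembatch}
Consider a system of weight at most $W$ whose arities are at most $W^{2/3}$, and
declare $\ell$ of its variables to be\/ {\em open}. For $y\in\{0,1\}^\ell$, let
$f(y)$ be the number of solutions in which the open variables take the values
$y$. All values of $f$ can be computed in total time
$(2^\ell+2^{O(\eta(W))})\,W^{O(1)}$.
\end{lemma}
{\bf Proof.} Put $d=\lfloor\log W/(8\log\log W)\rfloor$ and $K=d^d\le W^{1/8}$.
The first three steps follow the counting method described in \cite{us}.

\medskip\noindent{\em Step 1: a regular network.} Call the $K$ words in
$\{1,\ldots,d\}^d$ {\em sites}. Distribute the constraints greedily over the
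sites, so that each site receives weight at most $W/K+W^{2/3}\le2W/K$. Give every
occurrence of a variable a private bit at its site, and link it to the next
occurrence of the same variable. An open variable is represented by the bit of
its first occurrence. At most $2W/K$ links start at any site, and at most $2W/K$
end there.

For each ordered pair of sites $(u,v)$, spread the links from $u$ to $v$ evenly
over the $K$ possible intermediate sites $w$. Replace each link by a {\em wire\/}
from $u$ to $w$, a new private bit at $w$, and a wire from $w$ to $v$. Every
ordered pair of sites, equal or not, now carries at most $2(2W/K^2+K)$ wires.
Add dummy wires so that every pair carries exactly $g2^d$ wires, where
$g=\lceil(4W/K^2+2K)/2^d\rceil$. The total number of wires is
$W'=g2^dK^2=\Theta(W)$.

Give each wire a {\em tail bit\/} at its first site and a {\em head bit\/} at its
second. Each site now holds $O(W/K)$ bits. Its {\em local test\/} checks its
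constraints, and checks that each of its tail and head bits equals the private
bit to which the wire is attached (or equals $0$, for a dummy wire). Let $E$ be
the indicator that tail equals head on every wire. The solutions of the system
correspond bijectively to the assignments that pass all local tests and have
$E=1$.

\medskip\noindent{\em Step 2: $E$ as a determinant.} For sites $u,v$ and
$\alpha\in Q$, let $w_{uv}(\alpha)$ be the word whose $s$th letter is $u_s$ if
$\alpha_s=0$ and $v_s$ otherwise. For fixed $\alpha$, the map
$(u,v)\mapsto(w_{uv}(\alpha),w_{uv}(\bar\alpha))$ permutes the pairs of sites. We
can therefore group the wires into $gK^2$ {\em cubes}, $g$ for each pair $(u,v)$,
as follows. A cube for $(u,v)$ has a tail bit $x_\alpha$ and a head bit
$x'_\alpha$ at site $w_{uv}(\alpha)$ for each $\alpha\in Q$, and its wires join
$x_\alpha$ to $x'_{\bar\alpha}$.

Let $M$ be the $W'\times W'$ matrix, with rows indexed by tails and columns by
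heads, that has one diagonal block for each cube, with entries
$$ [x_\alpha=x'_\beta]\sum_{j\ge|\alpha\oplus\beta|}B_j[\alpha,\beta]\;
t_0^{\,j-|\alpha\oplus\beta|}\prod_{s:\,\alpha_s\ne\beta_s}t_s. $$
Put $\Delta(t_0,\ldots,t_d)=\det M$. Complementation is an even permutation of
$Q$, so properties 1 and~2 of Lemma~\ref{lemcube} give $\Delta(1,\ldots,1)=E$. By
property~3, $\Delta(t,\ldots,t)$ has degree at most $D:=2W'\sqrt d$. Thus the
coefficients of $\Delta$ of any one total degree above $D$ add up to zero.
Writing $\Delta_\nu$ for the coefficient of $t_0^{\nu_0}\cdots t_d^{\nu_d}$, we
get
$$ E=\sum_{\nu_0+\cdots+\nu_d\le D}\Delta_\nu
=\sum_{s=1}^d\ \sum_{\nu\in C_s}\Delta_\nu. $$
Here $C_s$ consists of the $\nu$ of total degree at most $D$ for which $s$ is the
first index in $\{1,\ldots,d\}$ minimizing $\nu_s$. Every $\nu\in C_s$ has
$\nu_s\le h:=2W'/\sqrt d$.

\medskip\noindent{\em Step 3: a short sum of products for each $s$.} Fix $s$.
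Divide the sites into $d$ {\em parts\/} according to their $s$th letter. Each
part holds $O(W/d)$ bits. Write $M=M_{\rm out}+M_{\rm in}$, where $M_{\rm out}$
keeps the entries whose tail and head lie in different parts. A nonzero entry of
this kind has $\alpha_s\ne\beta_s$, so it is divisible by $t_s$. In the expansion
$$ \det M=\sum_{|I|=|J|}\pm\det M_{\rm out}[I,J]\cdot
\det M_{\rm in}[I^c,J^c] $$
over sets $I$ of rows and $J$ of columns, only the terms with $|I|\le h$
therefore contribute to $\Delta_\nu$ for $\nu\in C_s$.

The first determinant depends only on the bits in $I$ and $J$. Split the term
according to the values of these bits; the indicator of those values is a
product over the parts. The second determinant is either identically zero or, up
to a fixed sign, a product of $d$ determinants, one for each part. Finally,
split according to the monomials taken from these $d+1$ determinants, keeping the
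choices whose exponent vectors add up to a member of $C_s$.

This writes $\sum_{\nu\in C_s}\Delta_\nu$ as a sum of at most
$$ \Bigl(\sum_{i\le h}\binom{W'}{i}\Bigr)^2\,4^h\,(D+1)^{(d+1)^2}
=2^{O(W\log d/\sqrt d)}=2^{O(\eta(W))} $$
terms, each a product of $d$ functions of the bits of one part. Multiply by the
local tests, and sum over all bits except the open ones. This can be done within
each part separately, and gives
\begin{equation} \label{eqsum}
f(y)=\sum_{s=1}^d\ \sum_{i=1}^R\ \prod_{j=1}^d F_{s,i,j}(y^{s,j}),
\end{equation}
where $y^{s,j}$ is the restriction of $y$ to the $j$th part for $s$. We choose
$R=2^{O(\eta(W))}$ large enough to bound also the number of assignments to the
bits of a part, and pad with zero terms. Each determinant above is a polynomial
of degree $O(dW)$ in $d+1$ variables, computable by interpolation in time
$2^{O(\log^2W)}$. So all the tables $F_{s,i,j}$ can be computed in time
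$2^{O(\eta(W))}$.

\medskip\noindent{\em Step 4: evaluation at all points.} We evaluate
(\ref{eqsum}) modulo each of the first $W$ primes larger than $W$. These divide
no denominator, and Chinese remaindering recovers $f(y)\le2^W$. If
$2^\ell\le R^{21}$, direct evaluation takes time $2^{O(\eta(W))}$.

Otherwise treat each $s$ separately. A part holds at most $\log R$ open
variables. So we can divide the parts greedily into two groups, holding $\ell_1$
and $\ell_2$ open variables, with $0\le\ell_1-\ell_2\le\log R$. Then
$\ell_2\ge10\log R$. The table of the inner sum of (\ref{eqsum}) is the product
of a $2^{\ell_1}\times R$ matrix and an $R\times2^{\ell_2}$ matrix, and both can
be written down in time $2^\ell W^{O(1)}$. This product consists of
$2^{\ell_1-\ell_2}$ instances of Coppersmith's problem with $S=2^{\ell_2}$. It
takes time $2^\ell W^{O(1)}$. \qed

\subsection{From counting to listing}

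Lemma~\ref{lembatch} is efficient only on a full cube of values $y$, whereas the
solutions may be scattered. We gather them into a cube by hashing. The following
construction adapts \cite{ikos,di}; it is simpler here because constraints may
have large arity.

\begin{lemma} \label{lemhash}
For $\ell\le W$ there are maps $h_\omega:\{0,1\}^W\to\{0,1\}^\ell$, indexed by
strings $\omega$ of $O(W)$ bits, such that
$\Pr_\omega[h_\omega(x)=h_\omega(x')]=2^{-\ell}$ whenever $x\ne x'$. The relation
$y=h_\omega(x)$ is defined by a system of weight $O(W)$ and arity
$O(\sqrt W\log W)$, constructible in time $2^{O(\sqrt W\log W)}$, in which $x$
and $\omega$ determine all other variables.
\end{lemma}
{\bf Proof.} Put $t=\lceil\sqrt W\rceil$ and $b=\lceil\log2t\rceil$. Let $w$ be
the least multiple of $b$ with $w\ge t$. Pad $x$ with zeros and view it as a
$t\times(w/b)$ matrix over ${\rm GF}(2^b)$. Let $V$ be a $2t\times t$ Vandermonde
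matrix over this field, so that any $t$ rows of $V$ are independent. The string
$\omega$ consists of elements $\omega_1,\ldots,\omega_{2t}$ of ${\rm GF}(2^w)$.
To compute $h_\omega(x)$, form $Vx$; read its $i$th row as an element of
${\rm GF}(2^w)$ and multiply it by $\omega_i$; multiply the resulting matrix on
the left by $V^{\rm T}$; and keep the first $\ell$ bits.

The map is linear over ${\rm GF}(2)$, so it suffices to show that $h_\omega(x)$
is uniform for $x\ne0$. Some column of $x$ is nonzero, and hence more than $t$
rows of $Vx$ are nonzero. Choose $t$ of them, and fix $\omega_i$ for all other
rows. After multiplication the chosen rows are independent and uniform. The
corresponding $t$ columns of $V^{\rm T}$ form an invertible matrix, so the result
is uniform.

The first and third stages take one constraint per column, and the second takes
one per row. Their total weight is $O(tw)=O(W)$. \qed

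\noindent{\bf Proof of Theorem~\ref{thlist}.} Let $x_1,\ldots,x_v$ be the
variables, so $v\le W$. Every system used below has weight $O(W)$ and arity
$O(\sqrt W\log W)$. By Lemma~\ref{lembatch} we can fix a power of two
$\mu=2^{O(\eta(W))}$ such that a count with $\ell$ open variables, on any of
these systems, takes time $(2^\ell+\mu)W^{O(1)}$. We show how to list the
solutions in time $(N+\mu^2)W^{O(1)}$.

First compute $N$. If $N<\mu$, self-reduction is fast enough. Otherwise choose
$\ell\ge0$ such that $\lambda:=N/2^\ell$ satisfies $\mu\le\lambda<2\mu$.

\medskip\noindent{\em Choosing the buckets.} For given $\omega$, the {\em
bucket\/} of $y\in\{0,1\}^\ell$ is the set of solutions $x$ with
$h_\omega(x)=y$. Let $n_y$ be its size. The mean of $\sum_yn_y^2$ over $\omega$
is $N+N(N-1)/2^\ell\le N+N\lambda$. The sum of $\sum_yn_y^2$ over all $\omega$
with a given prefix is the number of triples $(x,x',\omega)$ with that prefix in
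which $x$ and $x'$ are solutions and $h_\omega(x)=h_\omega(x')$. This is a count
without open variables, on two copies of the system and of the hash constraints.
Fix $\omega$ bit by bit, always taking the smaller count. We obtain an $\omega$
with $\sum_yn_y^2\le N+N\lambda$, that is,
$$ \sum_y(n_y-\lambda)^2\le N. $$
One count with the hash value open gives all the $n_y$.

\medskip\noindent{\em Heavy buckets.} Call $y$ {\em heavy\/} if $n_y>2\lambda$,
and {\em light\/} otherwise. For heavy $y$ we have
$n_y\le2(n_y-\lambda)\le2(n_y-\lambda)^2/\lambda$. The heavy buckets therefore
contain at most $2N/\mu$ solutions together. Self-reduction lists them in time
$\mu W^{O(1)}$ each, and so in total time $NW^{O(1)}$.

\medskip\noindent{\em Light buckets.} For light $y$ and $u\in\{0,1\}^i$, let
$c(y,u)$ be the number of solutions in bucket $y$ that begin with $u$. For
$i=0,\ldots,v$ we compute the list of pairs with $c(y,u)>0$. The list for $i=0$
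is known, and the list for $i=v$ gives the remaining solutions.

Given the list for $i-1$, call its one-bit extensions {\em candidates}. There are
at most $2N$ candidates, at most $8\mu$ for each $y$, and $c$ vanishes on all
other pairs with light $y$ and $u\in\{0,1\}^i$. We determine $c$ on the
candidates in rounds. Let $U$ be the set of candidates whose value is still
unknown.

A round starts by choosing a $\kappa\times i$ matrix $G$ over ${\rm GF}(2)$,
where $2^\kappa=16\mu$. Say that distinct $(y,u),(y,u')\in U$ {\em collide\/} if
$Gu=Gu'$. We choose the rows of $G$ one after another, so that each at least
halves the number of ordered colliding pairs. A random row halves this number in
expectation, and we fix its bits by conditional expectations. Indeed, once the
first $j$ bits of the row are fixed, a colliding pair that differs after position
$j$ survives with probability $1/2$. Any other colliding pair survives exactly if
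the two partial inner products agree. Both kinds of pairs are counted by sorting
$U$, in time $|U|W^{O(1)}$. In the end there are at most
$8\mu|U|/2^\kappa=|U|/2$ ordered colliding pairs. So at least half the members of
$U$ collide with no other.

For each $\zeta\in\{0,1\}^\kappa$, the bit $\zeta^{\rm T}G(x_1,\ldots,x_i)^{\rm T}$
is a parity of variables, and is defined by $O(W)$ ternary constraints. Count
with this bit and the hash value open. This gives, for all light $y$ at once,
$$ \sum_uc(y,u)\,(-1)^{\zeta^{\rm T}Gu}. $$
A fast Walsh--Hadamard transform over $\zeta$ then gives $\sum_{u:\,Gu=z}c(y,u)$
for all light $y$ and all $z\in\{0,1\}^\kappa$. After subtracting the values
found in earlier rounds, we read off $c(y,u)$ for every member of $U$ that
collides with no other.

Since $2^\ell\mu\le N$, a round takes time
$$ \bigl(N+2^\kappa(2^{\ell+1}+\mu)\bigr)W^{O(1)}=(N+\mu^2)W^{O(1)}. $$
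There are $O(W)$ rounds for each $i$, and at most $W$ values of $i$ to treat.
\qed

\begin{corol} \label{cordelay}
After preprocessing in time $2^{O(\eta(W))}$, the solutions can be listed with
delay $W^{O(1)}$, in space $2^{O(\eta(W))}$.
\end{corol}
{\bf Proof.} Membership in a lexicographic interval is defined by $O(W)$ ternary
constraints whose auxiliary variables are determined by $x$. Take $\mu$ as above,
large enough for systems that include these constraints. By counting and binary
search, find successive intervals with exactly $\mu^2$ solutions each, except
that the last may have fewer. Finding and listing one interval takes time
$\mu^2W^{O(1)}$. Treat the first interval as preprocessing, and release the
solutions of each interval at regular steps while computing the next. \qed

\section{Minimum type inference algorithm} \label{secalgo}

\subsection{Two formulas for each attribute} \label{secformulas}

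Fix $e$ and an attribute $A$. With each node $f$ of $e$ we associate a Boolean
formula $o_A(f)$ over $\relvars(e)$, and possibly a {\em condition}. In the
table, $o_1$ and $o_2$ stand for $o_A(f_1)$ and $o_A(f_2)$.
$$ \begin{array}{lll}
f & o_A(f) & \mbox{condition} \\ \hline
r & r & \\
f_1\cup f_2,\ f_1-f_2 & o_1 & o_1\leftrightarrow o_2 \\
f_1\Join f_2 & o_1\lor o_2 & \\
f_1\times f_2 & o_1\lor o_2 & \neg(o_1\land o_2) \\
\sigma(f_1),\ \pi(f_1)\mbox{ mentioning }A & \true & o_1 \\
\rho_{A/B}(f_1),\ \widehat\pi_A(f_1) & \false & o_1 \\
\rho_{B/A}(f_1) & \true & \neg o_1 \\
\pi(f_1)\mbox{ not mentioning }A & \false & \\
\sigma(f_1),\ \rho(f_1),\ \widehat\pi(f_1)\mbox{ not mentioning }A & o_1 &
\end{array} $$
For the untypable $\rho_{A/A}(f_1)$ we impose both conditions and take
$o_A(f)=\false$.

Let $\varphi_A$ be the conjunction of all the conditions, and put
$\psi_A=o_A(e)$. These formulas have polynomial size. For attributes that do not
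occur in $e$ they do not depend on $A$, and we denote them by $\varphi_*$ and
$\psi_*$. The empty set satisfies $\varphi_*$ and falsifies $\psi_*$.

\subsection{The algorithm}

\begin{enumerate}
\item Take as special attributes those occurring in $e$. For each of them, put
$\constraint(A):=\varphi_A$ and $\outatt(A):=\psi_A$.
\item If one of these $\varphi_A$ is unsatisfiable, stop, with no type
variables.
\item Otherwise list the models of $\varphi_*$. Create a type variable $a_S$ for
each nonempty model $S$, and put
$$ \decl(r):=\{a_S\mid r\in S\},\qquad
\outvars:=\{a_S\mid S\models\psi_*\}. $$
\end{enumerate}

\subsection{Example}

For $e=\widehat\pi_A(r\times s)\cup u$ we find
$$ \begin{array}{ll}
\varphi_A=\neg(r\land s)\land(r\lor s)\land(\false\leftrightarrow u), &
\psi_A=\false, \\
\varphi_*=\neg(r\land s)\land((r\lor s)\leftrightarrow u), & \psi_*=r\lor s.
\end{array} $$
The formula $\varphi_A$ is satisfiable. The nonempty models of $\varphi_*$ are
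$\{r,u\}$ and $\{s,u\}$, and both satisfy $\psi_*$. They are the type variables
$a_1$ and $a_2$ of Section~\ref{secexamples}.

\subsection{Correctness proof}

The {\em pattern\/} of an attribute $A$ under $\TA$ is
$S_A=\{r\mid A\in\TA(r)\}$.

\begin{lemma} \label{lemattr}
$\TA\vdash e:\tau$ if and only if $S_A\models\varphi_A$ for every attribute $A$
and $\tau=\{A\mid S_A\models\psi_A\}$.
\end{lemma}
{\bf Proof.} We show by induction on a subexpression $f$ that $f$ has a type
exactly if every $S_A$ satisfies the conditions for $A$ at all nodes of $f$, and
that this type is then $\{A\mid S_A\models o_A(f)\}$. For a relation variable
this is the definition of $S_A$. The requirement of each typing rule is a
conjunction, over all attributes $A$, of a statement about the membership of $A$
in $\tau_1$ and $\tau_2$. That statement is the condition in the table. When it
holds, the table's middle column expresses membership of $A$ in the resulting
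type. \qed

\begin{lemma} \label{lemmin}
The algorithm returns a minimum principal type formula. If $e$ is typable, then
$N(e)$ is the number of nonempty models of $\varphi_*$. Moreover, in any
principal type formula for a typable $e$, the nonempty sets of the form
$\{r\mid a\in\decl(r)\}$ are exactly these models.
\end{lemma}
{\bf Proof.} Attributes outside $e$ can be given the empty pattern. So by
Lemma~\ref{lemattr}, $e$ is typable exactly if the algorithm passes step~2. If it
stops there, its result has no instantiations and no type variables, and hence is
principal and minimum. Assume from now on that $e$ is typable.

Suppose $\TA\vdash e:\tau$. Put $\inst(A)=S_A$ for special $A$, and let
$\inst(a_S)$ be the set of nonspecial attributes with pattern $S$. By
Lemma~\ref{lemattr}, this is an instantiation with image $\TA$ and output type
$\tau$. Conversely, take any instantiation $\inst$. Under its image, a special
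$A$ has pattern $\inst(A)$, the members of $\inst(a_S)$ have pattern $S$, and all
other attributes have the empty pattern. By Lemma~\ref{lemattr}, $e$ has a type
under this image, namely the output type of $\inst$. So the result is principal.

Now let $\Phi$ be any principal type formula for $e$. Take one of its
instantiations, with image $\TA$, and an attribute $B$ that is neither special in
$\Phi$ nor used by the instantiation. For a type variable $a$, adding $B$ to the
value of $a$ gives another instantiation. In its image $B$ has pattern
$\{r\mid a\in\decl(r)\}$, which must therefore satisfy $\varphi_*$.

In the other direction, let $S$ be a nonempty model of $\varphi_*$, and add $B$
to $\TA(r)$ for all $r\in S$. Then $e$ still has a type, so the new assignment is
the image of an instantiation of $\Phi$. There $B$ belongs to the value of
exactly one type variable $a$, and $\{r\mid a\in\decl(r)\}=S$. Hence $\Phi$ has
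at least one type variable for each nonempty model. \qed

In particular $N(e)\le2^m-1$. Equality holds for $r_1\Join\cdots\Join r_m$, where
$\varphi_*$ is true.

\subsection{Complexity} \label{seccomplexity}

It remains to carry out at most $n$ satisfiability tests in step~2, and to list
at most $N(e)+1$ models in step~3. Let $\varphi$ be one of the formulas
$\varphi_A$ or $\varphi_*$. We have three methods.

\paragraph{By size.} Introduce a Boolean variable for the value of $o_A(f)$ at
each node $f$. One constraint of arity at most three per node defines this value
and imposes the node's condition. The resulting system has weight $O(n)$, and its
solutions correspond bijectively to the models of $\varphi$.
Lemma~\ref{lembatch}, with no open variables, decides satisfiability in time
$2^{O(\eta(n))}$. Theorem~\ref{thlist} lists the models of $\varphi_*$ in time
$(N(e)+2^{O(\eta(n))})n^{O(1)}$.

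\paragraph{By products.} Each $o_A(f)$ simplifies either to $\true$ or to a
possibly empty disjunction of variables occurring in $f$. For formulas of this
form, $o_1$, $\neg o_1$ and $o_1\leftrightarrow o_2$ are equivalent to dual-Horn
formulas of polynomial size. The condition $\neg(o_1\land o_2)$ of a product
splits into the exclusive alternatives $\neg o_1$ and $o_1\land\neg o_2$, which
are dual-Horn as well. Thus $\varphi$ is a disjunction of $2^p$ mutually
exclusive dual-Horn {\em cases}.

\paragraph{By variables below products.} The condition $\neg(o_1\land o_2)$ is
dual-Horn if $o_1$ or $o_2$ is $\true$. Otherwise it is a conjunction of negative
unit clauses and of conflicts between variables below that product. So $\varphi$
is a dual-Horn formula together with conflicts on at most $k$ variables.
Lemma~\ref{lemmm} splits it into at most $3^{k/3}$ mutually exclusive dual-Horn
cases.

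\medskip
With the last two methods we go through the cases, and test each one or list its
models with polynomial delay. No model is found twice. The total time is
$(N(e)+2^p)n^{O(1)}$ and $(N(e)+3^{k/3})n^{O(1)}$, respectively. Choosing the
method with the smallest bound proves Theorem~\ref{thmain}. \qed

By Corollary~\ref{cordelay}, the type variables can also be produced with
polynomial delay, each with its declarations, after preprocessing in time
$2^{o(n)}$.

\section{Lower bounds} \label{seclower}

The term $N(e)$ in Theorem~\ref{thmain} is needed on every input. To study the
other term we use a generous notion of efficiency, which makes the lower bounds
stronger.

\begin{defin} \rm
Type inference {\em has overhead\/} $g$ if some algorithm computes a principal
type formula, minimum or not, for every $e$ in time $g(e)\cdot(n+N(e))^{O(1)}$.
\end{defin}

\begin{theor} \label{thlower}
Let $0\le\gamma<1$ and $\delta>0$ be rational.
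\begin{enumerate}
\item Type inference has overhead $2^{O(n^\gamma)}$ if and only if satisfiability
of CNF formulas with $L$ literal occurrences can be decided in time
$2^{O(L^\gamma)}L^{O(1)}$. In particular, it can be done in time polynomial in
$n+N(e)$ if and only if ${\rm P}={\rm NP}$.
\item The following are equivalent:
\begin{enumerate}
\item type inference has overhead $2^{\delta p}$;
\item type inference has overhead $3^{\delta k/3}$;
\item satisfiability of Boolean circuits with $v$ inputs and size $L$ can be
decided in time $2^{\delta v}L^{O(1)}$.
\end{enumerate}
\end{enumerate}
The implications from type inference to satisfiability already hold for
expressions that use only $\cup$, $\Join$ and $\times$.
\end{theor}
{\bf Proof.} {\em From satisfiability to type inference.} By self-reduction, our
algorithm needs $(N(e)+1)n^{O(1)}$ satisfiability tests, each on a formula
$\varphi_A$ or $\varphi_*$ with added unit clauses. The first method of
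Section~\ref{seccomplexity} turns a test into a CNF formula with $O(n)$ literal
occurrences. For the other two methods, the cases are indexed in polynomial time
by strings of $p$ bits and, by Lemma~\ref{lemmm}, of $\lceil(k/3)\log3\rceil$
bits. A circuit of polynomial size reads such a string and decides whether the
dual-Horn case it names is satisfiable together with the unit clauses. So a test
is an instance of circuit satisfiability with that many inputs. This gives the
stated overheads.

\medskip\noindent{\em From type inference to satisfiability.} For relation
variables $r,y_1,\ldots,y_l$, put $Y=y_1\Join\cdots\Join y_l$ and
$$ \Imp(r;y_1,\ldots,y_l):=(r\Join Y)\cup Y. $$
The only condition of this expression is equivalent to
$r\to y_1\lor\cdots\lor y_l$.

Let $q\in\{2,3\}$, and let $C$ be a circuit of binary AND and OR gates over inputs
$x_{i,a}$, for $1\le i\le j$ and $1\le a\le q$. A {\em selection\/} makes exactly
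one $x_{i,a}$ true for each $i$. Use the inputs and gates of $C$, and one further
symbol $s$, as relation variables. Let $e_C$ be the natural join of the following
expressions:
\begin{itemize}
\item $x_{i,1}\times\cdots\times x_{i,q}$ and
$\Imp(s;x_{i,1},\ldots,x_{i,q})$, for each $i$;
\item $\Imp(g;g_1,g_2)$ for each gate $g=g_1\lor g_2$;
\item $\Imp(g;g_1)$ and $\Imp(g;g_2)$ for each gate $g=g_1\land g_2$;
\item $\Imp(s;g)$ for the output $g$ of $C$;
\item $\Imp(r;s)$ for each relation variable $r\ne s$.
\end{itemize}
The size of $e_C$ is linear in that of $C$, counting inputs, and it has
$p=(q-1)j$ and $k=qj$. It mentions no attributes, so it is typable.

A nonempty model of $\varphi_*$ contains $s$, and so its inputs form a selection.
By induction along the circuit, every gate in the model is true under that
selection, and the model contains the output. Conversely, if a selection
satisfies $C$, then $s$ together with the true inputs and gates is a model. By
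Lemma~\ref{lemmin}, $N(e_C)>0$ exactly if some selection satisfies $C$.

To decide whether $N(e_C)>0$, run the assumed algorithm for the time it is
allowed when $N(e_C)=0$. If it has not stopped by then, $N(e_C)>0$. If it has,
then by Lemma~\ref{lemmin} we need only check whether some $\decl(r)$ is
nonempty.

Now take any circuit with $v$ inputs. Push negations to the inputs, at most
doubling the number of gates, and represent an input and its negation by
$x_{i,1}$ and $x_{i,2}$. This gives an instance with $q=2$, $p=v$, and $n$ linear
in the size of the circuit. It proves that (a) implies (c). Applied to a CNF
formula, it proves the remaining direction of part~1.

For (b), take $q=3$ and $j=\lceil v/\log3\rceil$. Read a selection as a number
with $j$ ternary digits, and feed its $v$ lowest binary digits to the given
circuit. Every input string arises in this way, and the conversion has a circuit
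of polynomial size. Push negations to the inputs, and replace $\neg x_{i,a}$ by
the disjunction of the other two inputs with index $i$. Since
$3^{\delta k/3}=3^{\delta j}=O(2^{\delta v})$, we obtain (c). \qed

The Satisfiability Hypothesis of Stearns and Hunt \cite{sh}, recently proposed
again as a basis for lower bounds \cite{longlive}, says that CNF formulas of
length $L$ cannot be decided in time $2^{L^{1-\varepsilon}}$ for any
$\varepsilon>0$. Under this hypothesis, part~1 shows that the exponent
$\eta(n)=n^{1-o(1)}$ in Theorem~\ref{thmain} cannot be replaced by
$n^{1-\varepsilon}$. By part~2, lowering either of the bases $2$ and $3^{1/3}$ of
the overhead is the same problem as beating exhaustive search exponentially for
general circuits. The subexponential algorithms for fixed clause width do not by
themselves do this, even for CNF formulas of unbounded width \cite{afterETH}.

\section{Concluding remarks}

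We have determined the minimum principal type formula of an expression, and
computed it in time linear in its number of type variables, up to a polynomial
factor and a subexponential additive term. The lower bounds on that term are
conditional. By Theorem~\ref{thlower}, an unconditional superpolynomial lower
bound on the overhead would separate P from NP.

The subexponential method is of asymptotic interest only. The two methods based
on dual-Horn cases are simple, need only polynomial working space, and are the
ones to implement. For expressions without cartesian products they produce the
type variables with polynomial delay.

Two quantitative questions remain. Our $\eta(n)$ exceeds the exponent
$n/\sqrt{\log n}$ reported for counting alone \cite{anthropic} by a factor
$(\log\log n)^{3/2}$, and we do not know whether listing needs this factor. Also,
since $k\le m$, the overhead is at most $3^{m/3}$ in terms of all relation
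variables, but our reductions use additional variables for gates and so do not
determine the best base for $m$.

\begin{thebibliography}{99}

\bibitem{anthropic}
Claude (Anthropic).
\newblock A $2^{o(n)}$ time algorithm for 3-SAT.
\newblock Manuscript, October 2026.

\bibitem{coppersmith}
D.~Coppersmith.
\newblock Rapid multiplication of rectangular matrices.
\newblock {\em SIAM Journal on Computing}, 11(3):467--471, 1982.

\bibitem{ch}
N.~Creignou and J.-J. H\'ebrard.
\newblock On generating all solutions of generalized satisfiability problems.
\newblock {\em RAIRO Theoretical Informatics and Applications},
31(6):499--511, 1997.

\bibitem{di}
E.~Druk and Y.~Ishai.
\newblock Linear-time encodable codes meeting the Gilbert--Varshamov bound and
their cryptographic applications.
\newblock In {\em Proceedings of ITCS}, 2014.

\bibitem{ikos}
Y.~Ishai, E.~Kushilevitz, R.~Ostrovsky, and A.~Sahai.
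\newblock Cryptography with constant computational overhead.
\newblock In {\em Proceedings of STOC}, 2008.

\bibitem{afterETH}
M.~Kundu, F.~Panolan, S.~Saurabh, J.~Xue, and M.~Zehavi.
\newblock After ETH: Foundations of subexponential parameterized algorithms.
\newblock arXiv:2612.03668, 2026.

\bibitem{lampis}
M.~Lampis.
\newblock Circuits and backdoors: Five shades of the SETH.
\newblock arXiv:2407.09683, 2024.

\bibitem{longlive}
MIT Hardness Group, J.~Brunner, E.D. Demaine, F.~Frei, T.~Gomez, M.~Hecher,
J.~Li, and J.~Lynch.
\newblock ETH is dead, long live SH.
\newblock arXiv:2611.02650, 2026.

\bibitem{mm}
J.W. Moon and L.~Moser.
\newblock On cliques in graphs.
\newblock {\em Israel Journal of Mathematics}, 3:23--28, 1965.

\bibitem{nagy}
L.P. Nagy.
\newblock {\em Type Inference, Type Improvement, and Type Simplification in a
Language with User-Defined Polymorphic Relational Operators}.
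\newblock PhD thesis, Florida Institute of Technology, 2007.

\bibitem{openai}
OpenAI.
\newblock The Exponential Time Hypothesis is false.
\newblock Manuscript, October 2026.

\bibitem{sh}
R.E. Stearns and H.B. Hunt~III.
\newblock Power indices and easier hard problems.
\newblock {\em Mathematical Systems Theory}, 23:209--225, 1990.

\bibitem{us}
Y.~Uezato and S.~Sonoda.
\newblock Uniform subexponential ${\rm TC}^0$-Frege refutations of CNFs.
\newblock arXiv:2612.06123, 2026.

\bibitem{nnrc}
J.~Van den Bussche and S.~Vansummeren.
\newblock Polymorphic type inference for the named nested relational calculus.
\newblock {\em ACM Transactions on Computational Logic}, 9(1), article 3, 2007.

\bibitem{vw}
J.~Van den Bussche and E.~Waller.
\newblock Polymorphic type inference for the relational algebra.
\newblock {\em Journal of Computer and System Sciences}, 64(3):694--718, 2002.
We refer to the version arXiv:cs/0106035.

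\bibitem{vansummeren}
S.~Vansummeren.
\newblock On the complexity of deciding typability in the relational algebra.
\newblock {\em Acta Informatica}, 41(6):367--381, 2005.

\bibitem{williams}
R.~Williams.
\newblock Nonuniform ACC circuit lower bounds.
\newblock {\em Journal of the ACM}, 61(1), article 2, 2014.

\bibitem{wood}
D.R. Wood.
\newblock On the number of maximal independent sets in a graph.
\newblock arXiv:1104.1243, 2011.

\end{thebibliography}
\end{document}
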